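\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{classical}{Theorem}
\renewcommand{\theclassical}{\Alph{classical}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{convention}{Convention}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\bA{\mathbb{A}}
\def\V{\mathcal{V}}
\def\U{\mathcal{U}}
\def\cB{\mathcal{B}}
\def\cN{\mathcal{N}}
\def\loc{\mathrm{loc}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of Arnold Diffusion in\\ Multi-Dimensional Convex Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
In a smooth strictly convex planar billiard, Lazutkin's caustics keep the angle of reflection away from zero. Clarke and Turaev showed that this fails in dimension three or more: among real-analytic tables whose boundary carries a hyperbolic closed geodesic with a transverse homoclinic, a generic one has a trajectory along which the angle tends to zero. We give a short proof of their theorem, and of its companion on oscillatory trajectories. The main new step is an elementary lemma about the areas between two graphs. The only dynamical results we quote are classical theorems on normal hyperbolicity, homoclinic orbits and twist maps.
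\end{abstract}

\section{Introduction}

Let $d\geq3$, and let $\Gamma\subset\R^d$ be a closed, strictly convex, real-analytic hypersurface. A particle moves in straight lines inside $\Gamma$ and is reflected elastically from it. When the angle between its velocity and $\Gamma$ is small, its path is a polygon with short sides that follows a geodesic of $\Gamma$. We suppose that the geodesic flow has
\begin{enumerate}[{[}{A}1{]}]
\item a hyperbolic closed orbit $\gamma$, and
\item an orbit along which the stable and unstable manifolds of $\gamma$ meet transversely, other than $\gamma$ itself.
\end{enumerate}
Write $\V$ for the class of such tables. These assumptions hold for generic convex analytic surfaces in $\R^3$ \cite{Cl}. The purpose of this paper is to give a simpler proof of the following result.

\begin{theorem*}[Clarke and Turaev \cite{CT}]
The tables that have a trajectory whose angles of reflection are positive and tend to zero form a residual subset of $\V$ in the real-analytic topology.
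\end{theorem*}

In the plane there are no such trajectories \cite{La}, and in any dimension they have measure zero \cite{Gr}. To our knowledge, \cite{CT} contains the only earlier proof of their existence. It finds a normally hyperbolic cylinder of nearly glancing orbits along $\gamma$, and describes homoclinic excursions by the scattering maps of Delshams, de la Llave and Seara \cite{DLS00,DLS08}. By a principle of Moeckel \cite{Mo}, developed in \cite{LC,GT}, the only obstacle to drift along the cylinder is a curve preserved by the inner dynamics and by all the scattering maps. The difficulty is to remove these curves by analytic perturbations, which cannot be localised. Gelfreich and Turaev \cite{GT} do this in a two-parameter family, by showing that the parameter is a Lipschitz function of the height of the curve. Their conditions on the family are open, so they may be checked with bump functions, as in \cite{BT}.

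We keep this outline, and the idea from \cite{CT} of working modulo the billiard map. The proof is simplified in three places.

First, the Lipschitz estimate in \cite{GT,CT} needs eight scattering maps and a combinatorial study of sequences of arcs. We obtain it from three maps in one step (Lemma \ref{lem_area}): the largest signed area between two curves is a symplectic invariant, and one of three sinusoidal perturbations would increase it. For curves that enclose equal areas, this invariant is the oscillation of a generating function, as in \cite{Vi}.

Second, we construct no pseudo-orbits. The proof in \cite{CT} glues together a noncompact cylinder, and adapts to it a drift theorem for iterated function systems and a shadowing lemma from \cite{GT,GLS}. We replace these by one connectedness argument about true orbits (Proposition \ref{prop_connect}), which also bounds the angle at every intermediate reflection. The pairing of the inclination lemma with Poincar\'e recurrence in that argument comes from \cite{GT,GLS}.

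Third, the long computations disappear. Exactness of the scattering maps modulo the billiard map, proved in \cite{CT} through a suspension flow, follows from Stokes' theorem. Their response to a perturbation follows from the first variation of length. The latter formula is a case of the general theory in \cite{DLS08}, but we derive it directly.

\section{The Table, the Dynamics, and the Results}

\subsection{The Table}

We write $\Gamma=\{Q=0\}$, where $Q:\R^d\to\R$ is real-analytic, negative inside $\Gamma$, and has no critical point on $\Gamma$. The inward unit normal is $n=-\nabla Q/\|\nabla Q\|$. Strict convexity means that the normal curvature $\kappa(x,w)$ is positive on the unit tangent bundle $T^1\Gamma$.

Let $\V$ be the set of such $Q$ satisfying [A1] and [A2]. As in \cite{CT}, two functions are close if their holomorphic extensions are uniformly close on a compact complex neighbourhood of a ball containing the table. We use only two properties of this topology. It is finer than the $C^\infty$ topology on the ball. Moreover, for a polynomial\footnote{To prevent $Q+\epsilon P$ from acquiring zeros far from $\Gamma$, read $Pe^{-H}$ for $P$ throughout, where $H$ is a real entire function growing so fast that $\|x\|^ke^{-H}/Q\to0$ at infinity for every $k$. These products are also $C^\infty$-dense on the ball.} $P$, the function $Q+\epsilon P$ tends to $Q$ as $\epsilon\to0$. It lies in $\V$ for small $\epsilon$, because hyperbolic orbits and transverse intersections persist.

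\subsection{The Billiard Map and the Geodesic Flow}

The phase space is $M=\{(x,u)\in T\Gamma:\|u\|\leq1\}$. The sine of the angle of reflection is $\sigma=\sqrt{1-\|u\|^2}$, and the outgoing velocity is $v=u+\sigma n(x)$. If $\tau$ is the length of the chord from $x$ in the direction $v$, the billiard map $f(x,u)=(\bar x,\bar u)$ is
\[
\bar x=x+\tau v,\qquad \bar u=v-\langle v,n(\bar x)\rangle\, n(\bar x).
\]
Put $\beta=\langle u,dx\rangle$ and $\omega=d\beta$. Differentiating $\tau=\|\bar x-x\|$ gives
\begin{equation}\label{eq_exact}
f^*\beta-\beta=d\tau .
\end{equation}
The geodesic vector field $X$ on $T^1\Gamma$ is $\dot x=w$, $\dot w=\kappa(x,w)\,n(x)$.

\subsection{Results}

Write $(x^n,u^n)=f^n(x,u)$. The following are Theorems 1 and 2 of \cite{CT}.

\begin{theorem}\label{thm_main}
For every $Q$ in a residual subset of $\V$, there is $(x,u)\in M$ with $\|u\|<1$ and $\lim_{n\to\infty}\|u^n\|=1$.
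\end{theorem}

\begin{theorem}\label{thm_osc}
For every $Q$ in the same residual set, there is $(x,u)\in M$ with $\liminf_{n\to\infty}\|u^n\|<\limsup_{n\to\infty}\|u^n\|=1$.
\end{theorem}

Section \ref{sec_classical} states the classical theorems that we use. In Section \ref{sec_boundary} we find, for each large integer $N$, an invariant cylinder on which the angle is of order $1/N$. In Section \ref{sec_connect} we define certain curves on it, called barriers, and show that orbits can pass from scale $N$ to scale $N\pm1$ if there is no barrier. In Section \ref{sec_perturb} we show that a generic table has no barriers. Section \ref{sec_end} joins the passages into one orbit.

\section{Normal Hyperbolicity and Twist Maps: Classical Facts}\label{sec_classical}

\begin{classical}[\cite{Fe,HPS}]\label{thm_nhim}
Let $G_0$ be a smooth diffeomorphism of a closed manifold, and $\Lambda_0$ a closed invariant submanifold with an invariant splitting $T\Lambda_0\oplus E^s\oplus E^u$. Suppose that $E^s$ is uniformly contracted, $E^u$ is uniformly expanded, and $DG_0^n|_{T\Lambda_0}$ grows at most polynomially in $|n|$. Fix $r<\infty$. There are $\lambda<1$ and an arbitrarily small neighbourhood $\cN$ of $\Lambda_0$ such that the following holds, with $\mu=\lambda^{-1/4}$ and uniform constants, for all smooth $G$ close to $G_0$.
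\begin{enumerate}[(i)]
\item The maximal invariant set in $\cN$ is a $C^r$ manifold $\Lambda$, with an invariant splitting $T\Lambda\oplus E^s\oplus E^u$ close to the original one.
\item There are a $C^r$ local stable manifold $W^s_\loc(\Lambda)$ and a $C^r$ projection $\pi^s$ of it onto $\Lambda$, commuting with $G$, whose fibres are discs $W^s_\loc(p)$ tangent to $E^s$. Under $DG^n$, $n\geq0$, vectors tangent to the fibres are $O(\lambda^n)$, and vectors tangent to $W^s_\loc(\Lambda)$ are $O(\mu^n)$. The global leaf $W^s(p)$ is the set of $z$ with $\dist(G^nz,G^np)=O(\lambda^n)$, and the rate $O(\lambda^{n/2})$ defines the same set. The same holds for $W^u$ and $\pi^u$ with time reversed.
\item The manifolds and projections depend continuously on $G$ in the $C^r$ topology. In a smooth finite-parameter family they are $C^r$ jointly in the point and the parameter, and depend continuously on the family.
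\end{enumerate}
\end{classical}

The statement about families is obtained by adjoining the parameter as a coordinate. We fix a small $\rho>0$ and give the local leaves radius $\rho/2$. We need the inclination lemma (compare \cite{Sa}) in a uniform version, so we recall its proof.

\begin{lemma}\label{lem_incl}
Let $\Delta_i$ belong to a $C^1$-compact family of discs of dimension $\dim E^s$, each transverse at its centre to a fixed compact piece of $W^u(\Lambda)$. Let $b_i$ be the centre of $\Delta_i$. Suppose that $n_i\to\infty$ and $G^{-n_i}\pi^u(b_i)\to p$. Then every $z\in W^s_\loc(p)$ is a limit of points $z_i\in G^{-n_i}(\Delta_i)$ with $\dist(G^kz_i,G^{k-n_i}b_i)\leq\rho$ for $0\leq k\leq n_i$.
\end{lemma}

\begin{proof}
In an adapted metric near $\Lambda$, the map $DG^{-1}$ preserves a narrow cone field around $E^s$ and expands its vectors by at least $\lambda^{-1/2}$. By transversality, a bounded number of backward iterates brings a small subdisc of $\Delta_i$ near $\Lambda$ and makes it tangent to the cones. Continue to iterate backwards, each time keeping only the part within intrinsic distance $\rho$ of the centre. For large $i$ we end with a disc of radius $\rho$, tangent to the cones and centred at $G^{-n_i}b_i$, whose points satisfy the stated bound. The centres tend to $p$. Any subsequential limit of these discs is a Lipschitz disc whose points $z'$ satisfy $\dist(G^kz',G^kp)\leq\rho\lambda^{k/2}$ for all $k\geq0$. It therefore lies in $W^s(p)$, and having the same dimension, it contains $W^s_\loc(p)$.
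\end{proof}

In the next two theorems $(s,Y)\in(\R/\ell\Z)\times\R$, and graphs are taken over $s$. A closed curve in an annulus is \emph{essential} if it is not contractible.

\begin{classical}[Moser \cite{Mos}]\label{thm_moser}
There is $r<\infty$ with the following property. Let $F$ be a map of the annulus $a\leq Y\leq b$ that is sufficiently $C^r$-close to $(s,Y)\mapsto(s+Y,Y)$, and such that every essential curve meets its image. Then the interior of the annulus contains an invariant $C^1$ graph on which $F$ is conjugate to an irrational rotation.
\end{classical}

We call such a graph a \emph{KAM circle}, and fix such an $r\geq3$ from now on.

\begin{classical}[Birkhoff; see {\cite[Chapter I]{He}}]\label{thm_birkhoff}
Let $A$ be the closed annulus between two $C^1$ graphs. Let $F:(s,Y)\mapsto(\bar s,\bar Y)$ be a $C^1$ diffeomorphism of $A$, isotopic to the identity, that preserves an area form and satisfies $\partial\bar s/\partial Y>0$. Let $H\subset A$ be an invariant open set, homeomorphic to $S^1\times[0,1)$ and equal to the interior of its closure. Suppose that $H$ contains one boundary circle and that its closure misses the other. Then the frontier of $H$ in $A$ is a Lipschitz graph.
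\end{classical}

\section{Billiard Dynamics Close to the Boundary}\label{sec_boundary}

\subsection{Expansion of the Billiard Map}

Near $\partial M$ we use the coordinates $(x,w,y)$, where $w=u/\|u\|$ and
\[
y=\sigma\,\kappa(x,w)^{-1/3}
\]
is the analogue of Lazutkin's variable \cite{La}.\footnote{The arXiv version of \cite{CT} has $\sigma\kappa^{1/3}$ in this role. The difference comes from a cubic Taylor coefficient, which appears there as $1/3$ instead of $1/6$.}

\begin{lemma}\label{lem_expand}
In these coordinates $f$ is smooth up to $y=0$ and depends smoothly on $Q$. With $Z=2\kappa^{-2/3}X$, we have
\[
(\bar x,\bar w)=(x,w)+yZ(x,w)+O(y^2),\qquad \bar y=y+O(y^3).
\]
\end{lemma}

\begin{proof}
Let $h$ be the signed distance to $\Gamma$, negative inside. On $\Gamma$ we have $\nabla h=-n$, $D^2h(n,\cdot)=0$ and $\kappa=D^2h(w,w)$. Hence the derivative of $\kappa$ along the geodesic flow is $X\kappa=D^3h(w,w,w)$. Put $g(t)=h(x+tv)$. The implicit function theorem, applied to
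\[
g(t)/t=-\sigma+\tfrac12(1-\sigma^2)\kappa t+O(t^2),
\]
shows that $\tau=2\sigma/\kappa+O(\sigma^2)$ is smooth in $(x,w,\sigma)$. Now $g'(0)=-\sigma$ and $g'(\tau)=\bar\sigma$, and the trapezoid rule for $\int_0^\tau g'=0$ gives
\[
\bar\sigma-\sigma=\tfrac16\tau^2X\kappa+O(\sigma^3).
\]
Therefore $\bar x=x+\tau w+O(\sigma^2)$ and $\bar u=v+\bar\sigma n(\bar x)=w+\tau\kappa n+O(\sigma^2)$, which is the first formula. The second follows from
\[
\frac{\bar\sigma}{\sigma}=1+\frac{\tau X\kappa}{3\kappa}+O(\sigma^2),\qquad
\frac{\bar\kappa}{\kappa}=1+\frac{\tau X\kappa}{\kappa}+O(\sigma^2).\qedhere
\]
\end{proof}

\subsection{The Invariant Cylinder}

\begin{convention}
Fix $Q_0\in\V$. From now on $Q$ lies in a $C^\infty$ neighbourhood $\U$ of $Q_0$, and the \emph{scale} $N$ is an integer with $N\geq N_*$. We write $o(1)$ for a quantity that is uniformly as small as we please when $\U$ is small and $N_*$ is large. Only finitely many such demands are made. The bundles $T^1\Gamma$ of different tables are identified by radial projection.
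\end{convention}

Let $\phi^t$ be the flow of $Z$ for the table $Q_0$. It is a time change of the geodesic flow, so it satisfies [A1] and [A2]. We parametrise its orbits by its own time, and write $\ell$ for the period of $\gamma$. Extend the time along $\gamma$ to a smooth function $s$, with values in $\R/\ell\Z$, on a neighbourhood of $\gamma$ in $T^1\Gamma$.

Put $Y=Ny$ and $F=f^N$. For bounded $Y$, Lemma \ref{lem_expand} says that
\begin{equation}\label{eq_euler}
f=\mathrm{id}+N^{-1}(YZ,0)+O(N^{-2})
\end{equation}
in each $C^k$ norm. This is an Euler scheme with step $1/N$, so in each $C^k$ norm
\[
F=F_0+o(1),\qquad F_0(x,w,Y)=(\phi^Y(x,w),Y).
\]
To apply Theorem \ref{thm_nhim}, close up the $Y$-axis to a circle, replace the time $Y$ in $F_0$ by a positive periodic function, and interpolate between $F$ and $F_0$, changing nothing on $\{1/2\leq Y\leq9\}$. All orbit segments used below lie in the unchanged region or are orbit segments of the original map. Take for $\Lambda_0$ the product of $\gamma$ and the circle, along which $DF_0^n$ grows linearly. We obtain a surface $\Lambda$, with coordinates $(s,Y)$, on which
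\begin{equation}\label{eq_twist}
F(s,Y)=(s+Y,Y)+o(1)\quad\text{in }C^r,\qquad 1\leq Y\leq8 .
\end{equation}

\begin{proposition}\label{prop_cyl}
\begin{enumerate}[(i)]
\item The form $\omega$ is an area form on $\Lambda\cap\{1\leq Y\leq8\}$.
\item For any fixed $1\leq a<b\leq8$, there is a KAM circle of $F$ in $\Lambda\cap\{a<Y<b\}$. Such circles, and the annuli between them, are $f$-invariant.
\item Every $f$-invariant Lipschitz graph in $\Lambda\cap\{1\leq Y\leq8\}$ has Lipschitz constant $o(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We have $\beta=\sqrt{1-\sigma^2}\,\langle w,dx\rangle$, where $\langle w,dx\rangle$ is a contact form on $T^1\Gamma$ and $\sigma=\kappa^{1/3}Y/N$. So in the coordinates $(x,w,Y)$ the form $\omega$ is bounded, and the volume form $\omega^{d-1}$ has size at least $cN^{-2}$, with $c>0$. Since $F$ changes $Y$ by $O(1/N)$, a point $p$ with $1\leq Y\leq8$ stays in the unchanged region for $c'N$ iterates in both directions of time. By invariance of $\omega$, its value on unit vectors from $T_p\Lambda$ and from $E_p^s$ or $E_p^u$ is $O((\lambda\mu)^{c'N})$. If $\omega$ vanished on $T_p\Lambda$, then $\omega^{d-1}$ would be exponentially small at $p$, a contradiction.

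(ii) By (i) and \eqref{eq_exact}, every essential curve meets its image, so Theorem \ref{thm_moser} applies. Let $K$ be a KAM circle. Since $f$ commutes with $F$ and is close to the identity, $f(K)$ is an $F$-invariant subset of $\cN$, and hence a curve in $\Lambda$. It meets $K$ by \eqref{eq_exact}. Both curves are minimal sets of $F$, so $f(K)=K$. The image of the annulus between two KAM circles likewise lies in $\Lambda$, and it has the same boundary, so it is the same annulus.

(iii) Fix an integer $k\geq1$, and let $(\Delta s,\Delta Y)$, with $\Delta s>0$, be a chord of the graph in the universal cover. The maps $F^{\pm k}$ preserve order on the graph, so \eqref{eq_twist} gives $\Delta s\pm k\Delta Y+o(1)(\Delta s+|\Delta Y|)>0$. Hence $|\Delta Y|\leq2\Delta s/k$.
\end{proof}

Let $A$ be the closed cylinder between KAM circles in $\{1<Y<2\}$ and $\{7<Y<8\}$. Let $A'\subset A$ be the one between KAM circles in $\{3<Y<3.5\}$ and $\{5.5<Y<6\}$. The words ``above'' and ``below'' refer to $Y$. Restricting \eqref{eq_euler} to $A$ and iterating, we find that, in $C^1$ and for bounded $k/N$,
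\begin{equation}\label{eq_inner}
f(s,Y)=(s,Y)+\tfrac1N\big((Y,0)+o(1)\big),\qquad f^k(s,Y)=\big(s+\tfrac kNY,\,Y\big)+o(1).
\end{equation}

\section{Scattering Maps and Connecting Orbits}\label{sec_connect}

\subsection{The Annulus of Orbits}

Lift $f$ to the map of the universal cover $\tilde A$ that is close to the identity. By \eqref{eq_inner}, the space of orbits
\[
\bA=\tilde A/f
\]
is a compact annulus with area form $\omega$. The deck translation $s\mapsto s-\ell$ commutes with $f$ and induces an area-preserving map $T$ of $\bA$. The $f$-invariant subsets of $A$ correspond, through their preimages in $\tilde A$, to the $T$-invariant subsets of $\bA$. We use the same letter for both, except that $A'$ corresponds to $\bA'$. Invariant graphs in $A$ become essential circles in $\bA$.

By the Birkhoff--Smale theorem \cite[Theorem 6.5.5]{KH}, one transverse homoclinic orbit gives infinitely many. Choose three distinct ones, $\xi_1,\xi_2,\xi_3$, for the flow $\phi^t$. The stable and unstable manifolds of $\Lambda_0$ meet transversely along the rectangle
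\[
\{(\xi_j(t),Y):|t|\leq1,\ 2.5\leq Y\leq6.5\},
\]
on which the projections are translations in $t$. By transversality, $W^s(A)\cap W^u(A)$ contains a $C^r$-close rectangle $B_j$, with coordinates $(t,Y)$. Its projections lift to embeddings in $\tilde A$ of the form
\begin{equation}\label{eq_proj}
\pi^{s,u}(t,Y)=(t+a_j^{s,u},\,Y)+o(1)\quad\text{in }C^1,
\end{equation}
with constants $a_j^{s,u}$. In particular, the stable leaves are transverse to $W^u(A)$ along $B_j$.

The description of the leaves by rates shows that $f$ permutes them. As $f$ is close to the identity, it maps $B_j$ into itself, except near the edges, and commutes with both lifted projections. Every orbit in $\bA'$ crosses the rectangle $\pi^u(B_j)$ in one run of consecutive points. Thus $\pi^s\circ(\pi^u|_{B_j})^{-1}$ and its inverse send orbits to orbits, and we obtain an embedding
\[
S_j:\bA'\to\bA,
\]
homotopic to the inclusion. This is the $j$th \emph{scattering map}.

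\begin{lemma}\label{lem_exact}
We have $\omega=(\pi^s)^*\omega$ on $W^s(A)$ and $\omega=(\pi^u)^*\omega$ on $W^u(A)$. The map $S_j$ preserves $\omega$ and is exact: the signed area between an essential curve and its image is zero.
\end{lemma}

\begin{proof}
Take two vectors tangent to $W^s(A)$, one of them tangent to a leaf. The value of $\omega$ on their images under $DF^n$ is constant and is $O(\lambda^n\mu^n)$, so it is zero. Thus the leaves lie in the kernel of the closed form $\omega|_{W^s(A)}$, which therefore equals $(\pi^s)^*\omega$. The unstable case is the same, and it follows that $S_j$ preserves $\omega$.

Define the action of an arc $e$ from a point $z$ to $f(z)$ as $\int_e\beta-\tau(z)$. By \eqref{eq_exact} and Stokes' theorem, a deformation through such arcs changes the action by the $\omega$-area swept out. The leaves are contractible and are permuted by $f$. So such an arc $e\subset B_j$ can be deformed to $\pi^s(e)$ through such arcs, with every point staying in its leaf, and this sweeps out no area. The same holds for $\pi^u(e)$. Hence $\pi^u(e)$ and $\pi^s(e)$ have equal actions. In $\bA$ they are an essential loop and its image under $S_j$, and the signed area between them is the difference of their actions. As $S_j$ preserves area, one loop suffices.
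\end{proof}

\begin{definition}
A \emph{barrier} at scale $N$ is an $f$-invariant Lipschitz graph $C\subset A\cap\{4\leq Y\leq5\}$ such that $S_j(C)=C$ in $\bA$ for $j=1,2,3$.
\end{definition}

\subsection{Crossing the Cylinder}

Call a point of $M$ \emph{confined} if its forward orbit under $f$ stays in $\{Y<9\}$. For $K\subset A$, let $W^s(K)$ be the union of the stable leaves of the points of $K$.

\begin{proposition}\label{prop_connect}
Suppose that there is no barrier at scale $N$. Let $K,K'$ be invariant $C^1$ graphs in $A\cap\{4<Y<5\}$ on which $f$ is minimal. If an open set $U\subset M$ contains a confined point of $W^s(K)$, then it contains a confined point of $W^s(K')$.
\end{proposition}

\begin{proof}
Distinct minimal sets are disjoint. We assume that $K'$ lies above $K$, the other case being symmetric. Let $R$ be the set of interior points $p$ of $A$ such that $W^s(f^kp)$ contains a confined point of $U$ for some $k\in\Z$. This set is $f$-invariant. It is open, because the local leaves vary continuously and consist of confined points. It meets $K$, so by minimality it contains $K$. We must show that it meets $K'$.

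\emph{Step 1. If $E\subset\bA'$ is a compact subset of $R$, then $S_j(T^nE)\subset R$ for all large $n$.}

Otherwise there are $n_i\to\infty$ and points of $E$, represented by a convergent sequence $p_i\to p$ in $\tilde A$, with $S_j(T^{n_i}p_i)\notin R$. Viewed in $A$, this says that there are $b_i\in B_j$ and $m_i\to\infty$ with
\[
\pi^u(b_i)=f^{m_i}(p_i),\qquad \pi^s(b_i)\notin R .
\]
Since $p\in R$, there is a confined point $z\in U\cap W^s(f^kp)$. Choose $l\geq0$ with $f^lz\in W^s_\loc(f^{k+l}p)$. Write $m_i-k-l=Nn_i'+q_i$ with $0\leq q_i<N$. Apply Lemma \ref{lem_incl} to $F$, with the times $n_i'$, the point $f^lz$, and small discs of the stable leaves through the points $f^{-q_i}(b_i)$. Pulling back by $f^l$, we get points $z_i\to z$ with $f^{m_i-k}(z_i)\in W^s(\pi^sb_i)$. The orbit of $z_i$ follows that of $z$ for $l$ steps and then stays close to the orbit of $b_i$. So for large $i$ the point $z_i$ is confined and lies in $U$. This gives $\pi^s(b_i)\in R$, a contradiction.

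\emph{Step 2. The component $R_0$ of $R$ that contains $K$ meets $K'$.}

The preimage of $K$ in $\tilde A$ is connected, so $R_0$ is the same invariant set whether the component is taken in $A$ or in $\bA$. Suppose that it misses $K'$. Let $H$ be the component of $A\setminus\overline{R_0}$ that contains the upper boundary. It is invariant and equals the interior of its closure. It is a half-open annulus, since $\overline{R_0}$ is connected and contains $K$. By Theorem \ref{thm_birkhoff} and \eqref{eq_twist}, the frontier $C$ of $H$ is a Lipschitz graph. This graph is $f$-invariant, lies between $K$ and $K'$, and is contained in $\overline{R_0}$, while $R_0$ lies strictly below it.

Since $C$ is not a barrier, $S_j(C)\neq C$ for some $j$. By exactness, $S_j$ sends some point of $C$ strictly above $C$. Near that point, choose a closed disc $D\subset R_0$ in $\bA$, lying above $K$, such that $S_j(D)$ lies above $C$. Let $E$ be the union of $K$, $D$, and a path in $R_0$ that joins them without going below $K$. Then $E\subset\bA'$.

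For large $n$ the connected set $S_j(T^nE)$ lies in $R$, by Step 1. It contains $S_j(K)$, which meets $K$ by exactness. It therefore lies in $R_0$. By Poincar\'e recurrence we can choose such an $n$ with $T^nD\cap D\neq\emptyset$. Then $R_0$ meets $S_j(D)$, which lies above $C$. This contradiction completes the proof.
\end{proof}

\section{Effect of a Perturbation on the Barriers}\label{sec_perturb}

\subsection{The Areas Between Two Graphs}

The following lemma is the heart of the proof. Let $(\theta,I)$ be coordinates on $\T\times\R$, where $\T=\R/\Z$.

\begin{lemma}\label{lem_area}
Let $C,C^*$ be the graphs of Lipschitz functions $g,g^*:\T\to\R$. Let $S_1,S_2,S_3$ be embeddings into $\T\times\R$ of an annulus containing $C\cup C^*$, which preserve $d\theta\wedge dI$ and are homotopic to the inclusion. Suppose that there are $t>0$ and $c\in\R$ such that, for each $j$, we have $S_j(C)=C$, and $S_j(C^*)$ is the graph of $g^*+tw_j$, where
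\[
\big|w_j(\theta)-\cos2\pi(\theta+c+j/3)\big|\leq\tfrac14\quad\text{for all }\theta .
\]
Then $|g^*-g|\geq t/4$ everywhere.
\end{lemma}

\begin{proof}
Put $e=g^*-g$. Replacing $I$ by $-I$ and $c$ by $c+\frac12$ if necessary, assume that $\int_\T e\leq0$. Since $S_j$ preserves the signed area between the curves, $\int_\T w_j=0$. Regard $e$ as a periodic function on $\R$, and define
\[
\nu(e)=\max_{a\leq b}\int_a^be(\theta)\,d\theta\ \geq0 .
\]
Removing a full period does not decrease the integral. So if $\nu(e)>0$, the maximum is attained with $0<b-a<1$, and then $e(a)=e(b)=0$. Thus $\nu(e)$ is the largest signed area between the lifted graphs from one intersection point to another, taken in order and allowed to coincide; it is zero if the graphs are disjoint. The map $S_j$ preserves intersection points, their order, and these areas. Hence
\begin{equation}\label{eq_nu}
\nu(e+tw_j)=\nu(e),\qquad j=1,2,3 .
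\end{equation}

Suppose that $\nu(e)>0$, and take $a,b$ as above. By \eqref{eq_nu}, $\int_a^bw_j\leq0$ for every $j$. Put $\delta=\min(b-a,\,1-b+a)\in(0,\frac12]$. At any point, one of the three cosines is at least $\frac12$. So for some $j$,
\[
\int_a^b\cos2\pi(\theta+c+j/3)\,d\theta=\frac{\sin\pi\delta}{\pi}\,\cos2\pi\Big(\frac{a+b}2+c+\frac j3\Big)\geq\frac\delta\pi .
\]
The difference between $w_j$ and its cosine has mean zero, so its integral over $[a,b]$ is at most $\delta/4$ in modulus. Therefore $\int_a^bw_j\geq\delta/\pi-\delta/4>0$, a contradiction.

Hence $\nu(e)=0$, and \eqref{eq_nu} gives $e+tw_j\leq0$ for every $j$. Since $\max_jw_j\geq\frac14$ at each point, $e\leq-t/4$.
\end{proof}

\subsection{First Variation of the Scattering Maps}

As curves in $\Gamma$, the geodesics $\gamma,\xi_1,\xi_2,\xi_3$ are never tangent to each other or to themselves at distinct points of their orbits. Indeed, a tangency would make one of these orbits the reverse of one of them. Passing to limit sets, $\gamma$ would be its own reverse, which is impossible for a geodesic. Hence only countably many points of $\xi_j$ are crossings. Also, the $\xi_j$ accumulate only on $\gamma$.

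We may therefore choose the origin of time on $\xi_j$ so that a small ball $O_j\subset\R^d$ around the base point of $\xi_j(0)$ is visited by the four geodesics just once, by $\xi_j$ near $t=0$. Take the balls disjoint and away from $\gamma$. Choose a smooth function $t_j$, on a slightly larger ball, that equals $t$ along this arc of $\xi_j$. These choices depend only on $Q_0$, and we take $\cN$ small in comparison. An orbit through $B_j$ then has reflections in $O_1\cup O_2\cup O_3$ only during one passage through $O_j$.

\begin{lemma}\label{lem_melnikov}
Let $\psi$ be smooth and supported in $O_1\cup O_2\cup O_3$, and let $S_j^\epsilon$ be the scattering maps of $Q+\epsilon\psi$. The cylinder $A$ and the map $f|_A$ are unaffected by the perturbation. The vector field $X_j=\partial_\epsilon S_j^\epsilon|_{\epsilon=0}\circ S_j^{-1}$ satisfies $\omega(X_j,\cdot)=-dV_j$, where
\[
V_j(\pi^sb)=\sum_k\frac{2\sigma_k\,\psi(x_k)}{\|\nabla Q(x_k)\|},\qquad b\in B_j,
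\]
and the sum runs over the reflections of the orbit of $b$.
\end{lemma}

\begin{proof}
The table is unchanged near $\gamma$, and so are $A$ and its local leaves. Choose $q$ with $f^{-q}(B_j)\subset W^u_\loc(A)$ and $f^q(B_j)\subset W^s_\loc(A)$. For $z$ near $f^{-q}(B_j)$, put $\Phi(z,\epsilon)=f_\epsilon^{2q}(z)$, and let $L(z,\epsilon)$ be the length of this piece of trajectory.

The two end points contribute $\Phi^*\beta-\beta$ to $dL$. An intermediate reflection contributes
\[
\langle v_{k-1}-v_k,dx_k\rangle=-2\sigma_k\langle n(x_k),dx_k\rangle=-\frac{2\sigma_k\psi(x_k)}{\|\nabla(Q+\epsilon\psi)(x_k)\|}\,d\epsilon,
\]
as we see by differentiating $(Q+\epsilon\psi)(x_k)=0$. Write $-\Sigma\,d\epsilon$ for the sum of these terms. Then $\Phi^*\beta-\beta=dL+\Sigma\,d\epsilon$, and so
\begin{equation}\label{eq_var}
\Phi^*\omega-\omega=d\Sigma\wedge d\epsilon .
\end{equation}
Let $z_0\in f^{-q}(B_j)$, and let $z_\epsilon$ be the nearby point of the same unstable leaf with $\Phi(z_\epsilon,\epsilon)\in W^s_\loc(A)$. In $\bA$ we have $S_j^\epsilon(\pi^uz_0)=\pi^s\Phi(z_\epsilon,\epsilon)$. Evaluate \eqref{eq_var} at $\epsilon=0$ on the velocity of the curve $(z_\epsilon,\epsilon)$ and a vector $e$ tangent to $f^{-q}(B_j)$. By Lemma \ref{lem_exact}, the second term on the left vanishes and the first equals $\omega(X_j,D\pi^sDf^{2q}e)$. The right side is $-d\Sigma(e)=-dV_j(D\pi^sDf^{2q}e)$.
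\end{proof}

\subsection{Removing the Barriers}

For $Y_0\in[4,5]$, let $\cB(N,Y_0)$ be the set of $Q\in\U$ that have a barrier at scale $N$ whose height at $s=0$ differs from $Y_0$ by at most $N^{-2}$. This set is closed in $\U$. Indeed, barriers are uniformly Lipschitz by Proposition \ref{prop_cyl}, and the maps that preserve them depend continuously on $Q$.

\begin{proposition}\label{prop_remove}
For every $Q\in\U$, $N\geq N_*$ and $Y_0\in[4,5]$, there is a polynomial $P$ with complex coefficients such that $Q+\re(\epsilon P)\notin\cB(N,Y_0)$ for almost every small $\epsilon\in\mathbb C$.
\end{proposition}

\begin{proof}
\emph{Step 1. Coordinates on $\bA$.} Magnify $\tilde A$ around $(0,Y_0)$ by putting
\[
\zeta=Ns/Y_0,\qquad \eta=N(Y-Y_0).
\]
By \eqref{eq_inner}, $f(\zeta,\eta)=(\zeta+1,\eta)+o(1)$ in $C^1$ on any fixed square. Fix a smooth $\chi\geq0$, supported in $(-1,1)$, with $\sum_k\chi(\zeta+k)=1$. Writing $(\zeta_k,\eta_k)=f^k(\zeta,\eta)$, define
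\[
(\theta,J)=\frac{\sum_k\chi(\zeta_k)\,(\zeta_k-k,\ \eta_k)}{\sum_k\chi(\zeta_k)} .
\]
Then $(\theta,J)\circ f=(\theta+1,J)$, and $(\theta,J)=(\zeta,\eta)+o(1)$ in $C^1$ on any fixed square. Hence $(\theta,J)\in\T\times(-1,1)$ are coordinates on a subannulus of $\bA'$. By Proposition \ref{prop_cyl}(iii), a barrier as in the definition of $\cB(N,Y_0)$ is a graph over $\theta$ whose height and Lipschitz constant are $o(1)$.

Write $\omega=m\,d\theta\wedge dJ$. Changing the signs of $\omega$ and of the perturbation if necessary, we take $m>0$. Put $I=\int_0^Jm\,dJ$, so that $\omega=d\theta\wedge dI$. In a smooth family of tables through $Q$, these coordinates are $C^{r-1}$ jointly in the point and the parameter. We identify the annuli of the family by means of $(\theta,I)$, and continue to use the coordinate $J$ and density $m$ of $Q$. For small parameters, the barriers still have height and Lipschitz constant $o(1)$ in $(\theta,J)$.

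\emph{Step 2. A smooth perturbation.} By \eqref{eq_proj}, the function $t_j\circ(\pi^s|_{B_j})^{-1}$ equals $s-a_j^s+o(1)$ in $C^1$, where it is defined. By \eqref{eq_inner}, it increases by $(Y+o(1))/N$ at each iterate of $f$. So there is an integer $k_j=O(N)$ for which
\[
\Theta_j=\frac N{Y_0}\;t_j\circ(\pi^s|_{B_j})^{-1}\circ f^{k_j}
\]
takes a value $c_j\in[0,2]$ at the point $(s,Y)=(0,Y_0)$. Differentiating and using \eqref{eq_inner} again, we get
\[
\Theta_j=\theta+d_jJ+c_j+o(1)\quad\text{in }C^1\text{ on any fixed square},
\]
where $d_j=k_j/(NY_0)$ is bounded.

Consider the orbit through $B_j$ that projects under $\pi^s$ to $(\theta,J)$. At its reflections in $O_j$, the function $Nt_j/Y_0$ takes the increasing values $\Theta_j(\theta+k,J)$. For $0\leq\theta\leq1$, only bounded $k$ give values in the support of $\chi$. At those reflections the weight $2\sigma/\|\nabla Q\|$ equals a positive constant $\varrho_j$ times $1+o(1)$, in $C^1$ with respect to $(\theta,J)$. Let $\chi_j$ be a fixed cutoff function, supported in $O_j$ and equal to $1$ near its centre, and put
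\[
\psi=\sum_{j=1}^3\frac{\chi_j}{2\pi\varrho_j}\;\chi\Big(\frac{Nt_j}{Y_0}\Big)\exp2\pi i\Big(\frac{Nt_j}{Y_0}-c_j+\frac j3\Big).
\]
Since the translates of $\chi$ sum to $1$, the sums in Lemma \ref{lem_melnikov} for this complex function are
\begin{equation}\label{eq_V}
V_j=\frac1{2\pi}\exp2\pi i\,(\theta+d_jJ+j/3)+o(1)\quad\text{in }C^1 .
\end{equation}
For the family $Q+\re(\epsilon\psi)$, the first variation of $S_j$ in the direction $\epsilon=e^{i\varphi}$ is therefore the vector field
\begin{equation}\label{eq_field}
m^{-1}(-\partial_JW_j,\ \partial_\theta W_j),\qquad W_j=\re(e^{i\varphi}V_j).
\end{equation}

\emph{Step 3. An analytic perturbation.} Keep $Q$, $N$ and $Y_0$ fixed. Let $P$ be a polynomial that is $C^\infty$-close to $\psi$ on the ball, and let $S_j^\epsilon$ be the scattering maps of $Q+\re(\epsilon P)$. By Theorem \ref{thm_nhim}(iii), their first variations at $\epsilon=0$ are uniformly as close to \eqref{eq_field} as we wish.

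Suppose that two small parameters $\epsilon\neq\epsilon^*$ give tables in $\cB(N,Y_0)$, with barriers $C=\{I=g(\theta)\}$ and $C^*=\{I=g^*(\theta)\}$. Write $\epsilon-\epsilon^*=te^{i\varphi}$ with $t>0$. We have $S_j^\epsilon(C)=C$, while $S_j^\epsilon(C^*)$ is the image of $C^*$ under $S_j^\epsilon\circ(S_j^{\epsilon^*})^{-1}$. This map is $C^1$-close to the identity, so the image is again a graph, say $I=g^*+tw_j$.

The map displaces points by $t$ times the field \eqref{eq_field}, up to an error whose ratio to $t$ is arbitrarily small. Comparing the two graphs at the same value of $\theta$, and using $\partial I/\partial J=m$, we obtain
\[
w_j=\partial_\theta W_j+k\,\partial_JW_j+\mathcal E .
\]
Here $k=o(1)$ is the slope in $(\theta,J)$ of a chord of $C^*$. The error $\mathcal E$ is uniformly as small as we wish if $P$ is close enough to $\psi$ and the parameters are small enough. Since $J=o(1)$ on $C^*$, formula \eqref{eq_V} shows that $w_j$ is within $\frac14$ of $\cos2\pi(\theta+c+j/3)$, where $c=\frac{\varphi}{2\pi}+\frac14$.

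The map $S_j^\epsilon$ is defined on all of $\bA'$. It takes the region between $C$ and $C^*$ to the region between their images, so it maps a thin annulus around this region into our chart. Lemma \ref{lem_area} therefore applies, and gives
\[
|\epsilon-\epsilon^*|\leq4\,|g(0)-g^*(0)| .
\]
Thus the small parameters that give tables in $\cB(N,Y_0)$ form the image of a subset of $\R$ under a Lipschitz map. Such a set has measure zero in $\mathbb C$.
\end{proof}

\section{Diffusive and Oscillatory Orbits}\label{sec_end}

\begin{proposition}\label{prop_itinerary}
Suppose that $Q\in\U$ has no barrier at any scale $N\geq N_*$. Let $N_1,N_2,\ldots$ be integers with $N_k\geq N_*$ and $|N_{k+1}-N_k|=1$. Then there are $z\in M$ and times $0=n_1<n_2<\cdots$ such that, for every $k$,
\[
y(f^{n_k}z)>4/N_k,\qquad y(f^nz)<9/N_k\quad\text{for }n_k\leq n\leq n_{k+1}.
\]
\end{proposition}

\begin{proof}
At each scale $N$, choose a KAM circle $K_N\subset\{4.4<Ny<4.6\}$. Seen at scale $N$, the circles $K_{N\pm1}$ are invariant subsets of $\cN\cap\{4<Y<5\}$, so they are graphs in $A$. The stable leaves of their points are the same at both scales, by the two equivalent rates in Theorem \ref{thm_nhim}(ii). Hence Proposition \ref{prop_connect} applies to $K_N$ and $K_{N\pm1}$.

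We construct open sets $U_k$, points $z_k\in U_k\cap W^s(K_{N_k})$ and times $n_k$ such that
\begin{equation}\label{eq_ind}
4<N_k\,y(f^nz_k)<5\quad\text{for all }n\geq n_k .
\end{equation}
Start with $z_1\in K_{N_1}$ and $U_1=\{4<N_1y<5\}$. Given $U_k,z_k,n_k$, apply Proposition \ref{prop_connect} at scale $N_k$ to the open set $f^{n_k}(U_k)$. We get a point $z_{k+1}\in U_k\cap W^s(K_{N_{k+1}})$ with $y(f^nz_{k+1})<9/N_k$ for all $n\geq n_k$. Choose $n_{k+1}>n_k$ so that \eqref{eq_ind} holds for $k+1$. The point $z_{k+1}$ satisfies the finitely many strict inequalities
\[
y\circ f^n<9/N_k\quad(n_k\leq n\leq n_{k+1}),\qquad y\circ f^{n_{k+1}}>4/N_{k+1}.
\]
Let $U_{k+1}$ be a neighbourhood of it on which they hold, with $\overline{U_{k+1}}\subset U_k$. By compactness the sets $U_k$ have a common point $z$, and it has the required properties.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_main} and \ref{thm_osc}]
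The set $\U\cap\V$ is a neighbourhood of $Q_0$ in $\V$. Each $\cB(N,Y_0)$ meets it in a relatively closed set, which has empty interior by Proposition \ref{prop_remove}. The union of these sets over $N\geq N_*$ and rational $Y_0\in[4,5]$ is therefore meagre. A table in $\U\cap\V$ outside this union has no barrier at any scale $N\geq N_*$, so Proposition \ref{prop_itinerary} applies to it.

Taking $N_k=N_*+k$ gives an orbit with $y>0$ and $y\to0$, that is, with $\|u\|<1$ and $\|u^n\|\to1$. Taking an unbounded sequence $N_k$ that returns to $N_*$ infinitely often gives an orbit with $\liminf y=0<\limsup y$, as in Theorem \ref{thm_osc}.

Thus the set of tables that lack one of these two orbits is meagre in a neighbourhood of every $Q_0\in\V$. A locally meagre set is meagre, by the Banach category theorem \cite[Chapter 16]{Ox}. Its complement therefore contains a countable intersection of open dense subsets of $\V$.
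\end{proof}

\end{document}
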